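# Random polytopes, the lift zonoid and affine surface area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schütt proved that for every convex body $K$ in $\mathbb R^d$ the expected volume missed by the convex hull of $n$ random points, multiplied by $n^{2/(d+1)}$, converges to an explicit multiple of the affine surface area of $K$. We give a short, self-contained proof. It rests on an exact formula, which expresses the expected volume of the random polytope as a beta average of the volumes of the Ulam floating bodies of $K$. The rest of the proof is deterministic, and the constant comes out of the argument.

## 1. Introduction

Let $K$ be a convex body in $\mathbb R^d$, $d\ge2$, and let $x_1,\dots,x_n$ be independent and uniformly distributed in $K$. We write $[x_1,\dots,x_n]$ for their convex hull and $\mathbb E(K,n)$ for its expected volume. The study of the rate at which $\mathbb E(K,n)$ approaches $\operatorname{vol}_d(K)$ began with the work of Rényi and Sulanke [R-S] in the plane. Our purpose is to give a simple proof of the following theorem of Schütt [Schü].

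**Theorem 1.** *For every convex body $K$ in $\mathbb R^d$,*
$$
c(d)\lim_{n\to\infty}\frac{\operatorname{vol}_d(K)-\mathbb E(K,n)}{\left(\frac{\operatorname{vol}_d(K)}{n}\right)^{\frac2{d+1}}}
=\int_{\partial K}\kappa(y)^{\frac1{d+1}}\,d\mu(y),
$$
*where $\kappa$ is the generalized Gauß-Kronecker curvature, $\mu$ is the surface measure, and*
$$
c(d)=2\left(\frac{\operatorname{vol}_{d-1}(B_2^{d-1})}{d+1}\right)^{\frac2{d+1}}
\frac{(d+3)(d+1)!}{(d^2+d+2)(d^2+1)\,\Gamma\!\left(\frac{d^2+1}{d+1}\right)} .
$$

Wieacker [Wie] had settled the case of the ball, and Bárány [B] that of bodies with $C^3$ boundary and positive curvature. Böröczky, Fodor and Hug [B-F-H] observed that Lemma 2 of [Schü] fails in the generality stated there. They gave a proof that avoids this lemma and also allows weights, and it is the simplest earlier proof known to us.

Both [Schü] and [B-F-H] study the probability that a given point near $\partial K$ is missed. They reduce this event to a small cap and to a bounded number of sample points, compare it with the corresponding event for a ball, and take the constant from [Wie]. We need none of these steps. They are replaced by an identity valid for each $n$ (Lemma 3), which comes from a one-dimensional integral.

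Bárány and Larman [B-L] showed that the missed volume has the same order as the volume between $K$ and a floating body. Our identity can be viewed as an exact counterpart of their result. For $n=d+1$ it is a case of Vitale's formula [V] for the volume of a zonoid, whose proof also uses the law of large numbers for random segments [A-V]. Koshevoy and Mosler [K-M2] used the lift zonoid to bound expected volumes of random convex hulls. We are not aware of an earlier occurrence of the identity for general $n$.

The deterministic half of the proof ends with Lemma 7. This is the unweighted case of a theorem of Huang, Slomka and Werner [H-S-W], and we prove it in full. The method, dominated convergence controlled by the radius of an inscribed ball, is that of Schütt and Werner [Schü-W]. Lemma 4 is their rolling lemma, and its proof by inner parallel bodies goes back to McMullen [M]. Radial coordinates are used as in [B-F-H].

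We now fix notation. $B_2^d(x,r)$ is the closed Euclidean ball with center $x$ and radius $r$. The measure $\mu$ is the $(d-1)$-dimensional Hausdorff measure on $\partial K$, and $N(y)$ is the outer unit normal at $y$, which is unique almost everywhere. We abbreviate
$$
\alpha=\frac2{d+1},\qquad \omega=\operatorname{vol}_{d-1}(B_2^{d-1}),\qquad
b(d)=\frac{d+1}{2(d+3)}\left(\frac{d+1}{\omega}\right)^{\alpha}.
$$

By Aleksandrov's theorem [A], $\partial K$ is twice differentiable in the generalized sense at $\mu$-almost every point $y$. At such a point there is a positive semidefinite quadratic form $Q$ on $N(y)^\perp$ such that the boundary points $y+z-tN(y)$ near $y$, with $z\in N(y)^\perp$, satisfy
$$
t=\tfrac12Q(z)+o(\|z\|^2).\tag{1}
$$
By definition $\kappa(y)=\det Q$. (In [Schü] the form $Q$ is defined by a first order expansion of the subdifferentials. Integrating that expansion along segments gives (1).) Apart from this theorem we use only textbook facts from probability and convexity; for the latter see [Schn].

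Both sides of the formula in Theorem 1 are translation invariant and homogeneous of degree $d(d-1)/(d+1)$. So we assume from now on that $\operatorname{vol}_d(K)=1$ and that the centroid of $K$ is the origin. We fix $\rho>0$ with $B_2^d(0,\rho)\subseteq K$.

For $x\in\mathbb R^d$ put $\bar x=(x,1)\in\mathbb R^{d+1}$. The *lift zonoid* [K-M2] of $K$ is
$$
Z=\left\{\int_K g(x)\,\bar x\,dx\ :\ g:K\to[0,1]\text{ measurable}\right\}.
$$
It is convex and compact, being the image of a weakly compact convex subset of $L_2(K)$ under a bounded linear map. Its support function is $\theta\mapsto\int_K\langle\bar x,\theta\rangle_+\,dx$. The section of $Z$ at height $v\in(0,1]$ is $vM_v\times\{v\}$, where
$$
M_v=\left\{\frac1v\int_K g(x)\,x\,dx\ :\ 0\le g\le1,\ \int_K g(x)\,dx=v\right\}.\tag{2}
$$
The compact convex sets $M_v\subseteq K$ are the zonoid trimmed regions of [K-M1] and the *Ulam floating bodies* of [H-S-W]. Taking for $g$ a multiple of an indicator function, we see that
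$$
A\subseteq K,\quad \operatorname{vol}_d(A)\ge v\quad\Longrightarrow\quad\text{the centroid of }A\text{ lies in }M_v.\tag{3}
$$
In particular $0\in M_v$. For $y\in\partial K$ we may therefore define
$$
\tau_v(y)=\min\{s\in[0,1]:(1-s)y\in M_v\}.
$$

## 2. Outline of the Proof

We first show that
$$
\mathbb E(K,n)=\int_0^1\operatorname{vol}_d(M_v)\,\beta_n(v)\,dv,\qquad
\beta_n(v)=\frac{n!}{d!\,(n-d-1)!}\,v^d(1-v)^{n-d-1}.\tag{4}
$$
For this we use the measure $\nu$ on $\mathbb R^d\times[0,\infty)$ with density $e^{-t}$, where $t$ is the last coordinate. As far as $\nu$ is concerned, adding a segment to a convex set is the same as adding, at random, either a whole ray or nothing. This turns a sum of segments into a cone over a random polytope (Lemma 2). Averages of random segments converge to $Z$, and (4) follows (Lemma 3).

Next we determine $1-\operatorname{vol}_d(M_v)$ for small $v$. By (3), a double cone inside $K$ bounds $v^{-\alpha}\tau_v$ by an integrable function (Lemmas 4 and 5). Comparison with paraboloids gives the pointwise limit (Lemma 6). Together these yield
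$$
\lim_{v\to0}\frac{1-\operatorname{vol}_d(M_v)}{v^{\alpha}}=b(d)\int_{\partial K}\kappa^{\frac1{d+1}}\,d\mu\tag{5}
$$
(Lemma 7). Since $\beta_n$ is a probability density living on the scale $1/n$, Theorem 1 follows from (4) and (5).

## 3. Proof of Theorem 1

**Lemma 2.** *Let $x_1,\dots,x_m\in\mathbb R^d$, $s>0$ and $p=1-e^{-s}$. Then*
$$
\nu\Big(\sum_{i=1}^m[0,s\bar x_i]\Big)
=d!\sum_{I\subseteq\{1,\dots,m\}}p^{|I|}(1-p)^{m-|I|}\operatorname{vol}_d\big([x_i:i\in I]\big).
$$

*Proof.* Let $C\subseteq\mathbb R^d\times[0,\infty)$ be a closed convex polyhedron, let $x\in\mathbb R^d$, and write $\mathbb R_+=[0,\infty)$. We claim that
$$
\nu(C+[0,s\bar x])=(1-p)\,\nu(C)+p\,\nu(C+\mathbb R_+\bar x).\tag{6}
$$
Use the volume preserving coordinates $(w,t)\mapsto(w,0)+t\bar x$, and fix $w$. If the corresponding line misses $C$, it misses all three sets in (6). Otherwise it meets $C$ in an interval with endpoints $0\le t_0\le t_1\le\infty$. Adding the segment replaces $t_1$ by $t_1+s$, and adding the ray replaces $t_1$ by $\infty$. Since
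$$
e^{-t_0}-e^{-t_1-s}=e^{-s}(e^{-t_0}-e^{-t_1})+(1-e^{-s})e^{-t_0},
$$
integration over $w$ gives (6).

Apply (6) to the $m$ segments one after another, each time with $C$ the sum of the other summands. This gives
$$
\nu\Big(\sum_{i=1}^m[0,s\bar x_i]\Big)=\sum_I p^{|I|}(1-p)^{m-|I|}\,\nu\Big(\sum_{i\in I}\mathbb R_+\bar x_i\Big).
$$
The section of the cone $\sum_{i\in I}\mathbb R_+\bar x_i$ at height $t>0$ is $t[x_i:i\in I]\times\{t\}$. As $\int_0^\infty t^de^{-t}dt=d!$, the measure of this cone is $d!\operatorname{vol}_d([x_i:i\in I])$. ∎

**Lemma 3.** *Formula (4) holds for all $n\ge d+1$.*

*Proof.* Let $x_1,x_2,\dots$ be independent and uniform in $K$, and put $Z_m=\frac1m\sum_{i=1}^m[0,\bar x_i]$. Fix $\lambda>0$. Taking expectations in Lemma 2 with $s=\lambda/m$ and $p=1-e^{-\lambda/m}$, we get
$$
\mathbb E\,\nu(\lambda Z_m)=d!\sum_{n=d+1}^m\binom mn p^n(1-p)^{m-n}\,\mathbb E(K,n).\tag{7}
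$$

We let $m\to\infty$. The support function of $Z_m$ is $\theta\mapsto\frac1m\sum_{i=1}^m\langle\bar x_i,\theta\rangle_+$. By the strong law of large numbers, almost surely it converges to that of $Z$ on a countable dense set. All $Z_m$ lie in a fixed ball, so their support functions have a common Lipschitz constant. Hence almost surely $Z_m\to Z$ in the Hausdorff metric. By convexity the indicator functions then converge outside the null set $\partial Z$. By bounded convergence, the left side of (7) tends to
$$
\nu(\lambda Z)=\lambda^{d+1}\int_0^1e^{-\lambda v}v^d\operatorname{vol}_d(M_v)\,dv .
$$
On the right side, the binomial weights tend to $e^{-\lambda}\lambda^n/n!$, and they are at most $\lambda^n/n!$ because $mp\le\lambda$. Since $\mathbb E(K,n)\le1$, we may pass to the limit term by term. After multiplication by $e^\lambda$ we obtain
$$
\lambda^{d+1}\int_0^1e^{\lambda(1-v)}v^d\operatorname{vol}_d(M_v)\,dv
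=d!\sum_{n=d+1}^\infty\frac{\lambda^n}{n!}\,\mathbb E(K,n)
$$
for all $\lambda>0$. Comparing the coefficients of $\lambda^n$ gives (4). ∎

For $y\in\partial K$ let $r(y)$ be the largest $r\in[0,\rho]$ such that $y$ lies in a ball of radius $r$ contained in $K$.

**Lemma 4** [Schü-W]. *For $0<\gamma<1$ we have $\int_{\partial K}r(y)^{-\gamma}\,d\mu(y)<\infty$.*

*Proof.* Let $0<s<\rho$ and $L=\{x:B_2^d(x,s)\subseteq K\}$. This is a convex body, and it contains $(1-s/\rho)K$ because $B_2^d(0,\rho)\subseteq K$. The set $\{r\ge s\}=\partial K\cap(L+B_2^d(0,s))$ is closed.

If $x\in\partial L$, the ball $B_2^d(x,s)$ touches $\partial K$ at some point $y$, and $r(y)\ge s$. Every point of $L$ has distance at least $s$ from $y$, so $x$ is the point of $L$ nearest to $y$. Thus the nearest point map onto $L$, which is $1$-Lipschitz, maps $\{r\ge s\}$ onto $\partial L$. Since surface area is monotone on convex bodies,
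$$
\mu\{r\ge s\}\ge\operatorname{vol}_{d-1}(\partial L)\ge(1-s/\rho)^{d-1}\mu(\partial K).
$$
So $\mu\{r<s\}\le(d-1)\mu(\partial K)\,s/\rho$. Therefore $\mu\{r^{-\gamma}>u\}=O(u^{-1/\gamma})$, which is integrable at infinity. ∎

**Lemma 5.** *For $0<v\le1$ and $y\in\partial K$ with $r(y)>0$,*
$$
\tau_v(y)\le\frac1\rho\left(\frac{d}{2\omega}\right)^{\alpha}v^{\alpha}\,r(y)^{-\frac{d-1}{d+1}} .
$$

*Proof.* Write $r=r(y)$ and $N=N(y)$. Let $0<s<\tau_v(y)$, and put $x=(1-s)y$ and $h=s\rho$. By convexity, $K$ contains
$$
(1-s)B_2^d(y-rN,r)+sB_2^d(0,\rho)=B_2^d\big(x-(R-h)N,\,R\big),\qquad R=(1-s)r+s\rho .
$$
We have $R\ge h$ and $R\ge r$, so $(R-h)^2+hr\le R^2$. Hence this ball contains the points $x\pm hN$ and all points $x+w$ with $w\perp N$ and $\|w\|^2\le hr$. Their convex hull is a double cone with centroid $x$. Since $x\notin M_v$, (3) shows that its volume is less than $v$, that is,
$$
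\frac{2\omega}{d}\,h^{\frac{d+1}2}r^{\frac{d-1}2}<v .
$$
Solve for $s=h/\rho$ and let $s$ increase to $\tau_v(y)$. ∎

**Lemma 6.** *If (1) holds at $y\in\partial K$, then*
$$
\lim_{v\to0}v^{-\alpha}\langle y,N(y)\rangle\,\tau_v(y)=b(d)\,\kappa(y)^{\frac1{d+1}} .
$$

*Proof.* Put $N=N(y)$ and $a=\langle y,N\rangle>0$. We give the point $(1-t/a)y+w$, where $w\in N^\perp$, the coordinates $(w,t)$. These coordinates are affine and volume preserving, and $t$ is the depth below the tangent hyperplane at $y$. The point $(1-s)y$ has coordinates $(0,as)$.

Let $f(w)=\inf\{t:(w,t)\in K\}\in[0,\infty]$. This function is convex and $f(0)=0$. For $\|w\|\le\rho$ we have $(w,a)\in K$. So $f$ is continuous at $0$, and $(w,t)\in K$ whenever $\|w\|\le\rho$ and $f(w)\le t\le a$.

For small $w$, the boundary point $(w,f(w))$ equals $y+z-f(w)N$ with $z\in N^\perp$ and $z=w+O(f(w))$. By (1), $f(w)=O(\|z\|^2)$. Hence $z=w+O(\|w\|^2)$, and (1) becomes
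$$
f(w)=\tfrac12Q(w)+o(\|w\|^2).\tag{8}
$$

For a positive definite form $q$ on $N^\perp$, consider the paraboloid cap
$$
P=\{(w,t):\tfrac12q(w)\le t\le h\}.
$$
Its section at level $t$ is a centered ellipsoid of volume $\omega(2t)^{\frac{d-1}2}(\det q)^{-\frac12}$. So $P$ has volume $\frac{\omega}{d+1}(2h)^{\frac{d+1}2}(\det q)^{-\frac12}$ and centroid $(0,\frac{d+1}{d+3}h)$. We choose $h$ so that $\operatorname{vol}_d(P)=v$. Then $P$ shrinks to $y$ as $v\to0$, and its centroid is $(0,t_q)$ with
$$
t_q=b(d)\,(\det q)^{\frac1{d+1}}\,v^{\alpha}.
$$

*Upper bound.* Let $q=Q+\varepsilon\|\cdot\|^2$ with $\varepsilon>0$. By (8), $P\subseteq K$ for small $v$. Then $(0,t_q)\in M_v$ by (3), so $a\tau_v(y)\le t_q$. Letting $v\to0$ and then $\varepsilon\to0$ gives
$$
\limsup_{v\to0}v^{-\alpha}a\tau_v(y)\le b(d)\,\kappa(y)^{\frac1{d+1}}.
$$
If $\kappa(y)=0$, this proves the lemma.

*Lower bound.* Suppose $\kappa(y)>0$, and let $q=(1-\varepsilon)Q$ with $0<\varepsilon<1$. By (8), $f\ge q/2$ on some ball $\|w\|\le\delta$. Outside this ball, convexity gives $f\ge\min_{\|w\|=\delta}q(w)/2>0$. Hence $K\cap\{t\le h\}\subseteq P$ for small $v$. For every $g$ as in (2) it follows that
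$$
\int_K(h-t)\,g\ \le\int_{K\cap\{t\le h\}}(h-t)\ \le\int_P(h-t)=v\,(h-t_q).
$$
Since $\int_Kg=v$, this says that $\frac1v\int_Ktg\ge t_q$. Thus every point of $M_v$ has depth at least $t_q$, and in particular $a\tau_v(y)\ge t_q$. Letting $v\to0$ and then $\varepsilon\to0$ gives the matching bound for the lower limit. ∎

**Lemma 7** [H-S-W]. *Formula (5) holds.*

(The constant printed in the arXiv version of [H-S-W] differs from $b(d)$. We use only the value derived here.)

*Proof.* In the radial coordinates $x=(1-s)y$, with $y\in\partial K$ and $0\le s<1$, the volume element is $(1-s)^{d-1}\langle y,N(y)\rangle\,ds\,d\mu(y)$. The set $M_v$ is closed, convex and contains $0$. So $(1-s)y\notin M_v$ exactly when $s<\tau_v(y)$, and
$$
\frac{1-\operatorname{vol}_d(M_v)}{v^\alpha}
=\int_{\partial K}v^{-\alpha}\langle y,N(y)\rangle\int_0^{\tau_v(y)}(1-s)^{d-1}\,ds\,d\mu(y).
$$
The inner integral lies between $(1-\tau_v(y))^{d-1}\tau_v(y)$ and $\tau_v(y)$. By Lemma 6 and Aleksandrov's theorem, the integrand on $\partial K$ tends to $b(d)\kappa^{1/(d+1)}$ almost everywhere. By Lemma 5 it is at most a constant times $r^{-(d-1)/(d+1)}$, which is integrable by Lemma 4. Dominated convergence gives (5). ∎

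*Proof of Theorem 1.* Put $\varphi(v)=v^{-\alpha}(1-\operatorname{vol}_d(M_v))$. By Lemma 7, $\varphi$ has a finite limit $\varphi(0+)$. Since also $0\le\varphi(v)\le v^{-\alpha}$, it is bounded on $(0,1]$. We use Lemma 3 and $\int_0^1\beta_n=1$, and substitute $v=s/n$:
$$
n^{\alpha}\big(1-\mathbb E(K,n)\big)
=\frac{n(n-1)\cdots(n-d)}{d!\;n^{d+1}}\int_0^n\varphi\Big(\frac sn\Big)\,s^{d+\alpha}\Big(1-\frac sn\Big)^{n-d-1}ds .
$$
For $n\ge2d+2$ we have $(1-s/n)^{n-d-1}\le e^{-s/2}$ on $[0,n]$. By dominated convergence and (5),
$$
\lim_{n\to\infty}n^{\alpha}\big(1-\mathbb E(K,n)\big)
=\frac{\Gamma(d+1+\alpha)}{d!}\,\varphi(0+)
=\frac{\Gamma(d+1+\alpha)}{d!}\,b(d)\int_{\partial K}\kappa^{\frac1{d+1}}\,d\mu .
$$
Finally,
$$
\Gamma(d+1+\alpha)=(d+\alpha)(d-1+\alpha)\,\Gamma(d-1+\alpha)
=\frac{(d^2+d+2)(d^2+1)}{(d+1)^2}\,\Gamma\Big(\frac{d^2+1}{d+1}\Big),
$$
so that $\Gamma(d+1+\alpha)\,b(d)/d!=1/c(d)$. ∎
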